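\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sph}{{\mathbb S}^{n-1}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\der}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dummy}{{\,\cdot\,}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\im}{im}

\title{The kernel of the elastic ray transform by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ilmavirta, Kykk\"anen and Saksala that the elastic ray transform of rank 2 is solenoidally injective. One elementary argument covers all dimensions and replaces the computer algebra. We also obtain the kernel characterizations at ranks 1 and 2, without constructing a Helmholtz decomposition. The tools are the Fourier slice theorem, an infinitesimal rotation, and the Poincar\'e lemma.
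\end{abstract}

\maketitle

\section{Introduction}

We study the elastic ray transform, a tensor tomography model for the travel times of pressure and shear waves in a slightly perturbed homogeneous and isotropic solid. It was introduced by Ilmavirta, Kykk\"anen and Saksala~\cite{IKS}. Their main theorem says that the transform annihilates two kinds of potential fields and is injective on the corresponding solenoidal fields. Their proof passes to the Fourier side and solves the resulting linear systems on a computer.

We show that these systems need not be solved. At frequency $p$, the data give the two diagonal blocks of the Christoffel matrix in each direction $v\perp p$. Rotating $v$ about $p$ and taking one trace gives the off-diagonal block of a solenoidal field. The index symmetries do the rest.

The three theorems below are numbered as in~\cite{IKS}, and the main one is Theorem~\ref{thm:main}. Theorems~\ref{thm:rank1} and~\ref{thm:main} have exactly their original hypotheses and conclusions. Theorem~\ref{thm:L2} requires some care with definitions, as explained in Section~\ref{sec:definitions}. No result of~\cite{IKS} is used in the proofs.

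\subsection{The elastic X-ray transform}

Tensors have complex components and are viewed as multilinear forms on $\R^n$. Let $E^1(n)$ be the space of symmetric $2$-tensors, and let $E^2(n)$ be the space of $4$-tensors with
\begin{equation}
\label{eq:symmetries}
a_{ijkl}=a_{jikl}=a_{ijlk}=a_{klij}.
\end{equation}
The orthogonal projection of $4$-tensors onto $E^2(n)$ is written $\eps$, and the Schwartz class is written $\Sch$.

The polarizations allowed for a direction $v$ form the set $Q(v)=\R v\cup v^\perp$. For $v\in\Sph$, $q\in Q(v)$, and a Schwartz field $f$ with values in $E^1(n)$ or $E^2(n)$ respectively, put
\begin{equation}
X^1_{v,q}f(x)=\int_\R f(x+tv)(v,q)\der t,
\qquad
X^2_{v,q}f(x)=\int_\R f(x+tv)(v,q,v,q)\der t.
\end{equation}
The statements $X^mf=0$ and $f\in\ker(X^m)$ mean that all these integrals are zero.

\subsection{Rank 1}

Let $D$ denote the full gradient, so that $D^2$ is the Hessian.

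\begin{theorem}[Proven in Section~\ref{sec:rank1}]
\label{thm:rank1}
Let $n\geq2$ and $f\in C_c^\infty(\R^n;E^1(n))$. Then $X^1f=0$ exactly when $f=D^2h$ with $h\in C_c^\infty(\R^n)$.
\end{theorem}

\subsection{Rank 2}

An $E^1(n)$-valued field $h$ and a vector field $W$ give rise to the potential fields
\begin{equation}
Hh=\eps(D^2h),
\qquad
KW=\eps(DW\otimes I),
\end{equation}
where $I_{kl}=\delta_{kl}$. A field is called solenoidal if it is annihilated by both formal adjoints,
\begin{equation}
\label{eq:adjoints}
(H^*f)_{ij}=\sum_{k,l}\partial_k\partial_lf_{ijkl},
\qquad
(K^*f)_i=-\sum_{j,k}\partial_jf_{ijkk}.
\end{equation}

\begin{theorem}[Proven in Section~\ref{sec:rank2}]
\label{thm:main}
Let $n\geq1$, and let all operators act on Schwartz fields. Then
\begin{enumerate}
\item\label{claim:1} $\im(H)+\im(K)\subset\ker(X^2)$, and
\item\label{claim:2} $\ker(H^*)\cap\ker(K^*)\cap\ker(X^2)=0$.
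\end{enumerate}
\end{theorem}

When $n\geq3$, an $L^2$ field is integrable over almost every line (Lemma~\ref{lma:slice}). For such a field $X^2f=0$ means that, for almost every $(x,v)\in\R^n\times\Sph$, we have $X^2_{v,q}f(x)=0$ for all $q\in Q(v)$. By continuity this agrees with the earlier definition on Schwartz fields.

\begin{theorem}[Proven in Section~\ref{sec:potentials}]
\label{thm:L2}
Let $n\geq3$. For $f\in L^2(\R^n;E^2(n))$ these conditions are equivalent:
\begin{enumerate}
\item\label{it:kernel} $X^2f=0$.
\item\label{it:strong} $f=Hh+KW$ for some $h,W\in L^2_{\mathrm{loc}}$ with $D^2h,DW\in L^2$.
\item\label{it:weak} $f=Hh+KW$ for some distributions $h$ and $W$.
\end{enumerate}
\end{theorem}

\subsection{Organization of the paper}

Section~\ref{sec:comparison} compares our arguments and statements with earlier ones. Section~\ref{sec:ranks} proves Theorems~\ref{thm:rank1} and~\ref{thm:main}, and Section~\ref{sec:L2} proves Theorem~\ref{thm:L2}. Both results at rank~2 rest on Lemma~\ref{lma:algebra}, whose proof is in Section~\ref{sec:algebra}. A reader interested only in the main theorem needs just formula~\eqref{eq:slice} and Sections~\ref{sec:rank2} and~\ref{sec:algebra}. Appendix~\ref{app:example} shows that the potentials in Theorem~\ref{thm:L2} cannot always be taken in $L^2$.

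\section{Comparison to earlier work}
\label{sec:comparison}

\subsection{Relation to other proofs}

Reducing Euclidean tensor tomography to linear algebra by the Fourier slice theorem is standard~\cite[Chapter~2]{Sharafutdinov}. We share this step with~\cite{IKS}, as well as the proof of the easy claim~\eqref{claim:1} of Theorem~\ref{thm:main}. The difference is in the linear algebra. In~\cite[Section~5]{IKS} the problem is reduced to dimensions $2$, $3$, $4$ and $5$. In each of them the directions and polarizations are parametrized by polynomials, and the coefficient equations are solved in Maxima. Kykk\"anen, Mishra and Sahoo~\cite{KMS} have since extended the Helmholtz decomposition of~\cite{IKS}, and the injectivity result based on it, to the plane. We know of no earlier proof of Theorem~\ref{thm:main} in general dimension that avoids a computer.

Our replacement has two steps and no cases according to dimension. The second step uses the classical braid lemma, familiar from the uniqueness of the Levi-Civita connection: a $3$-tensor that is symmetric in one pair of slots and antisymmetric in another is zero. Its one-line proof is included.

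The route to Theorem~\ref{thm:L2} in~\cite[Section~4]{IKS} is a Helmholtz decomposition, built from explicit inverses of symbols, decay estimates, and Green's formulas. We construct $D^2h$ and $DW$ by Plancherel's theorem and then integrate. Recognizing a Hessian by two applications of the Poincar\'e lemma is an idea from the rank~1 proof in~\cite{IKS}, although we do not need to restrict to planes and glue as is done there. The operators $L$ in Section~\ref{sec:potentials} play the role of the Saint-Venant operator of~\cite[Chapter~2]{Sharafutdinov}. The $L^2$ theory of line integrals behind Lemma~\ref{lma:slice} goes back to Smith and Solmon~\cite{SS,Solmon}.

\subsection{Effects of the choice of function spaces}
\label{sec:definitions}

Two points in the formulation of~\cite[Theorem~3]{IKS} need correction. Neither affects the main theorem.

First, $X^2_{v,q}$ is extended there to $L^2$ through a bound from $L^2(\R^n)$ to $L^2(v^\perp)$ for each fixed $v$. That bound fails: stretching $f$ by a factor $R$ along $v$ multiplies $X^2_{v,q}f$ by $R$, but $\norm{f}_{L^2}$ only by $R^{1/2}$. This is why we use almost every line.

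Second, the potentials are described in two inequivalent ways. The description next to the theorem asks that $Hh$ and $KW$ exist weakly and lie in $L^2$. This condition is between \eqref{it:strong} and~\eqref{it:weak}, so Theorem~\ref{thm:L2} proves that version. The graph norms in~\cite[Section~4.3]{IKS} also force $h,W\in L^2$. With that definition the ``if'' part still follows from Theorem~\ref{thm:L2}, but the ``only if'' part is false by Proposition~\ref{prop:example}. It becomes true after taking a closure (Remark~\ref{rmk:closure}).

\section{Proofs in different ranks}
\label{sec:ranks}

\subsection{General rank}

For a tensor field $f$ of any rank write
\[
Jf(x,v)=\int_\R f(x+tv)\der t,
\qquad
\hat f(p)=\int_{\R^n}e^{-ix\cdot p}f(x)\der x.
\]
If $f\in\Sch$ and $v\in\Sph$, Fubini's theorem gives the Fourier slice identity
\begin{equation}
\label{eq:slice}
\hat f(p)=\int_{v^\perp}e^{-ix\cdot p}Jf(x,v)\der x
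\qquad\text{for }p\perp v.
\end{equation}

\subsection{Rank 1}
\label{sec:rank1}

We use the Poincar\'e lemma in the following form: a curl-free vector field in $L^2_{\mathrm{loc}}(\R^n)$ is the gradient of a function in $L^2_{\mathrm{loc}}(\R^n)$, which is smooth if the field is. For $G\in L^2_{\mathrm{loc}}$ it yields
\begin{equation}
\label{eq:poincare}
G_{jk}=G_{kj}
\quad\text{and}\quad
\partial_iG_{jk}=\partial_jG_{ik}
\qquad\Longrightarrow\qquad
G=D^2h\quad\text{for some }h\in L^2_{\mathrm{loc}}.
\end{equation}
Indeed, the second condition gives $G_{jk}=\partial_ju_k$, and the first then says that $u$ is curl-free.

\begin{proof}[Proof of Theorem~\ref{thm:rank1}]
If $f=D^2h$, then $f(v,q)=\partial_v\partial_qh$ integrates to zero along lines of direction $v$. Conversely, let $X^1f=0$. As $Q(v)$ spans $\R^n$, identity~\eqref{eq:slice} gives $\hat f(p)(v,\dummy)=0$ for all $v\perp p$. The choice $v=p_ie_j-p_je_i$ shows that $\partial_if_{jk}=\partial_jf_{ik}$. By~\eqref{eq:poincare} we have $f=D^2h$ with $h$ smooth. The exterior of a large ball is connected, so $h$ agrees there with a single affine function. Subtracting it makes $h$ compactly supported.
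\end{proof}

\subsection{Rank 2}
\label{sec:rank2}

For $p\in\R^n\setminus\{0\}$ let
\begin{equation}
N_p=\{a\in E^2(n): a(v,q,v,q)=0\text{ for all }v\perp p\text{ and }q\in Q(v)\}.
\end{equation}
This space depends only on the direction of $p$, and it suffices to test unit vectors $v$.

\begin{lemma}[Proven in Section~\ref{sec:algebra}]
\label{lma:algebra}
Let $n\geq1$, $p\in\Sph$ and $a\in N_p$. If
\begin{equation}
\label{eq:solenoidal}
a(\dummy,\dummy,p,p)=0
\qquad\text{and}\qquad
\sum_ka(\dummy,p,e_k,e_k)=0,
\end{equation}
then $a=0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Claim~\eqref{claim:1}: The definitions give
\begin{equation}
\label{eq:contractions}
\begin{split}
(Hh)(v,q,v,q)&=\partial_v\partial_qh(v,q),\\
(KW)(v,q,v,q)&=\tfrac12(v\cdot q)(q\cdot\partial_vW+v\cdot\partial_qW).
\end{split}
\end{equation}
The second expression is zero for $q\perp v$ and equals $s^2\partial_v(v\cdot W)$ for $q=sv$ and $\abs{v}=1$. So for $q\in Q(v)$ both are derivatives along $v$ of Schwartz functions, and their integrals in that direction vanish.

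Claim~\eqref{claim:2}: Let $f$ lie in all three kernels and let $p\neq0$. Then $\hat f(p)\in N_p$ by~\eqref{eq:slice}. The Fourier transforms of $H^*f=0$ and $K^*f=0$ are the conditions~\eqref{eq:solenoidal} for $a=\hat f(p)$ and the unit vector $p/\abs{p}$. Lemma~\ref{lma:algebra} gives $\hat f(p)=0$ for all $p\neq0$, so $f=0$.
\end{proof}

\section{The kernel on square integrable fields of rank 2}
\label{sec:L2}

In this section $n\geq3$. We first express $X^2f=0$ on the Fourier side and then construct the potentials.

\subsection{The kernel on the Fourier side}

\begin{lemma}[Fourier slice theorem in $L^2$]
\label{lma:slice}
Let $f\in L^2(\R^n;E^2(n))$. The integral $Jf(x,v)$ converges absolutely for almost every $(x,v)$. Moreover, $X^2f=0$ if and only if $\hat f(p)\in N_p$ for almost every $p$.
\end{lemma}

\begin{proof}
For Borel functions $F\geq0$ we have
\begin{equation}
\label{eq:swap}
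\int_{\Sph}\int_{v^\perp}F(p,v)\der p\der v
=
\int_{\R^n}\frac1{\abs{p}}\int_{\Sph\cap p^\perp}F(p,v)\der v\der p,
\end{equation}
by polar coordinates in $p$ and the symmetry of the invariant measure on orthonormal pairs. Put $\rho(x)=(1+\abs{x})^{-n-1}$ and fix Borel representatives of $f$ and $\hat f$. Polar coordinates and~\eqref{eq:swap} respectively give
\begin{equation}
\label{eq:bounds}
\begin{split}
\int_{\Sph}\int_{\R^n}(J\abs{f})(x,v)\rho(x)\der x\der v
&=2\int_{\R^n}\abs{f}\,(\rho*\abs{\dummy}^{1-n})\der x
\leq C\norm{f}_{L^2},\\
\int_{\Sph}\int_{v^\perp}\abs{\hat f(p)}\rho(p)\der p\der v
&=\abs{{\mathbb S}^{n-2}}\int_{\R^n}\abs{\hat f(p)}\frac{\rho(p)}{\abs{p}}\der p
\leq C\norm{f}_{L^2}.
\end{split}
\end{equation}
Here we used that $\rho\in L^1\cap L^2$, and that $\abs{x}^{1-n}\in L^1+L^2$ and $\rho(p)/\abs{p}\in L^2$ for $n\geq3$. The first bound proves absolute convergence.

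For Schwartz $f$ and $\varphi\in\Sch(\R^n)$, identity~\eqref{eq:slice} and Plancherel's theorem on $v^\perp$ give
\begin{equation}
\label{eq:weak-slice}
\int_{\R^n}Jf(x,v)\overline{\varphi(x)}\der x
=(2\pi)^{1-n}\int_{v^\perp}\hat f(p)\overline{\hat\varphi(p)}\der p.
\end{equation}
By~\eqref{eq:bounds} and density, this holds in $L^1(\Sph)$ for every $f\in L^2$. The same bounds show that for almost every $v$ both sides are continuous in $\varphi\in\Sch$. Since $\Sch$ is separable, for almost every $v$ the identity holds for all $\varphi$ at once.

Let $\Pi_v$ be the orthogonal projection in $E^2(n)$ whose kernel consists of the $a$ with $a(v,q,v,q)=0$ for all $q\in Q(v)$. It is equivariant under rotations, hence continuous in $v$. By definition $X^2f=0$ means that $\Pi_vJf(x,v)=0$ almost everywhere. By~\eqref{eq:weak-slice} this holds exactly when the left side of~\eqref{eq:swap} vanishes for $F(p,v)=\abs{\Pi_v\hat f(p)}$. By continuity in $v$, the right side vanishes exactly when $\hat f(p)\in N_p$ for almost every $p$.
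\end{proof}

\subsection{Construction of the potentials}
\label{sec:potentials}

For $\omega\in\Sph$ define $T_\omega\colon E^1(n)\times\C^n\to E^2(n)$ by
\[
T_\omega(b,c)=\eps(\omega\otimes\omega\otimes b+\omega\otimes c\otimes I).
\]
Its image is the sum of the images of the symbols of $H$ and $K$ at $\omega$. Formula~\eqref{eq:contractions}, with $\partial_v$ and $\partial_q$ replaced by $\omega\cdot v$ and $\omega\cdot q$, shows that $\im(T_\omega)\subset N_\omega$. Orthogonality to $\im(T_\omega)$ is precisely condition~\eqref{eq:solenoidal} with $p=\omega$. Lemma~\ref{lma:algebra} therefore gives
\begin{equation}
\label{eq:exact}
\im(T_\omega)=N_\omega.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:L2}]
\eqref{it:kernel}$\Rightarrow$\eqref{it:strong}:
The Moore--Penrose inverse $T_\omega^+$ is equivariant under rotations, so it is continuous and bounded in $\omega$. Write $\omega=p/\abs{p}$ and set $(b(p),c(p))=T_\omega^+\hat f(p)$. Then $b,c\in L^2$, and $\hat f=T_\omega(b,c)$ almost everywhere by Lemma~\ref{lma:slice} and~\eqref{eq:exact}.

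The $L^2$ vector field with Fourier transform $c_j\,\omega$ is curl-free, so it is a gradient $DW_j$. The $L^2$ matrix field with Fourier transform $b_{kl}\,\omega\otimes\omega$ satisfies the hypotheses of~\eqref{eq:poincare}, so it is a Hessian $D^2h_{kl}$, and we may take $h_{kl}=h_{lk}$. The Fourier transform of $Hh+KW$ is then $T_\omega(b,c)=\hat f$.

\eqref{it:strong}$\Rightarrow$\eqref{it:weak} is immediate.

\eqref{it:weak}$\Rightarrow$\eqref{it:kernel}:
Fix $y,z\in\R^n$. Put $v=\abs{p}^2y-(p\cdot y)p$, and let $q$ be either $v$ or $\abs{v}^2z-(v\cdot z)v$. These vectors are polynomials in $p$, with $v\perp p$ and $q\in Q(v)$. Hence $a\mapsto a(v,q,v,q)$ is the symbol of a differential operator $L$ with constant coefficients, and $LH=0$ and $LK=0$ by~\eqref{eq:exact}. It follows that $Lf=0$, that is, $\hat f(p)(v,q,v,q)=0$ for almost every $p$. One null set serves for all rational $y,z$, and by continuity for all real $y,z$. For $p\neq0$ this covers every unit $v\perp p$, with $q=v$ and with every $q\perp v$. Thus $\hat f(p)\in N_p$ almost everywhere, and Lemma~\ref{lma:slice} gives $X^2f=0$.
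\end{proof}

\begin{remark}
\label{rmk:closure}
The kernel of $X^2$ in $L^2$ is also the $L^2$-closure of $H\Sch+K\Sch$. It contains this space, and it is closed by Lemma~\ref{lma:slice}. For density, approximate $(b,c)$ in $L^2$ by pairs $(b',c')$ of class $C_c^\infty(\R^n\setminus\{0\})$, and use the Schwartz potentials with Fourier transforms $-b'/\abs{p}^2$ and $-ic'/\abs{p}$.
\end{remark}

\section{The algebraic proof}
\label{sec:algebra}

\begin{proof}[Proof of Lemma~\ref{lma:algebra}]
Let $\Gamma_v=a(v,\dummy,v,\dummy)$ be the Christoffel form of $a$, which is symmetric. Polarizing the assumption $a\in N_p$ in $q$, we get for every $v\perp p$ that
\begin{equation}
\label{eq:blocks}
\Gamma_v(v,v)=0
\qquad\text{and}\qquad
\Gamma_v(q,r)=0\quad\text{for all }q,r\perp v.
\end{equation}

\emph{Step 1: $\Gamma_v=0$ for all $v\perp p$.}
We may assume that $\abs{v}=1$. By~\eqref{eq:blocks}, only the entries $\Gamma_v(p,v)$ and $\Gamma_v(v,w)$ remain, where $w$ runs over the unit vectors orthogonal to $p$ and $v$. For any such $w$, the vector $v_t=v+tw$ is orthogonal to both $p$ and $w-tv$. So~\eqref{eq:blocks} gives
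\[
a(v_t,v_t,v_t,v_t)=0
\qquad\text{and}\qquad
a(v_t,p,v_t,w-tv)=0
\]
for all $t\in\R$. The coefficients of $t$ are
\[
4a(v,v,v,w)=0
\qquad\text{and}\qquad
a(w,p,v,w)+a(v,p,w,w)-a(v,p,v,v)=0.
\]
The first equation says that $\Gamma_v(v,w)=0$. In the second, $a(w,p,v,w)=\Gamma_w(p,v)=0$ by~\eqref{eq:blocks}, so $a(v,p,w,w)=a(v,p,v,v)$. Now compute the trace in~\eqref{eq:solenoidal} in an orthonormal basis containing $p$ and $v$:
\[
0=\sum_ka(v,p,e_k,e_k)=a(v,p,p,p)+(n-1)\,a(v,p,v,v).
\]
The first term on the right vanishes by~\eqref{eq:solenoidal}, and $n\geq2$ because $p$ and $v$ are orthonormal. Hence $\Gamma_v(p,v)=0$.

\emph{Step 2: $a=0$.}
Take orthonormal coordinates with $p=e_1$. Polarizing $\Gamma_v=0$ in $v$ gives
\[
a_{ijkl}=-a_{kjil}\qquad\text{whenever }i,k\geq2.
\]
Together with~\eqref{eq:symmetries}, this yields for $i,j,k\geq2$ and every $l$ that
\[
a_{ijkl}=-a_{jkil}=a_{kijl}=-a_{ijkl}
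\qquad\text{and}\qquad
a_{i1k1}=-a_{k1i1}=-a_{i1k1}.
\]
These components therefore vanish. Up to the symmetries~\eqref{eq:symmetries}, every other component has its last two indices equal to $1$, and so vanishes by~\eqref{eq:solenoidal}.
\end{proof}

\appendix

\section{Potentials that are not square integrable}
\label{app:example}

The following example justifies the last paragraph of Section~\ref{sec:definitions}. All its line integrals exist classically, so it does not depend on how the transform is extended to $L^2$.

\begin{proposition}
\label{prop:example}
Let $n\geq3$. There is a smooth $f\in L^2(\R^n;E^2(n))$, integrable over every line and with every $X^2_{v,q}f$ identically zero, which is not of the form $Hh+KW$ with $h,W\in L^2$.
\end{proposition}

\begin{proof}
Let $u$ be smooth with $u(x)=\abs{x}^{1-n/2}$ for $\abs{x}\geq1$, and let $f=H(uI)$. Then $f=O(\abs{x}^{-1-n/2})$ at infinity, so $f$ is in $L^2$ and is integrable over every line. Since $Du\to0$ at infinity, \eqref{eq:contractions} shows that $X^2_{v,q}f=0$ everywhere.

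Choose a nonzero $\psi\geq0$ in $C_c^\infty(\{1<\abs{x}<2\})$, and put $\Phi_R(x)=R^{1-n/2}\psi(x/R)\,I\otimes I$ for $R\geq1$. For $\abs{x}>1$ we have
\[
\sum_{i,k}f_{iikk}=n\Delta u=-n(n/2-1)^2\abs{x}^{-1-n/2},
\]
so $(f,\Phi_R)_{L^2}$ is a nonzero constant independent of $R$. The fields $H^*\Phi_R$ and $K^*\Phi_R$ are bounded in $L^2$ and supported in $\{\abs{x}>R\}$. If $f=Hh+KW$ with $h,W\in L^2$, then
\[
(f,\Phi_R)_{L^2}=(h,H^*\Phi_R)_{L^2}+(W,K^*\Phi_R)_{L^2}\to0
\qquad\text{as }R\to\infty,
\]
which is a contradiction.
\end{proof}

\end{document}
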